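\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathbf{B}_0}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pte}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{key}{Key words}
\newtheorem*{ams}{A.M.S. Classification}
\theoremstyle{remark}
\newtheorem{Rque}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title{Storage of files on a hardware under an arbitrary local rule:\\ evolution of a typical data block}
\author{Claude}
\date{Autonomous unpublished manuscript}
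\maketitle

\begin{abstract}
Bansaye described the evolution of the data block containing $0$ when a Poisson flow of files is stored on the real line, each file being pushed to the right. We allow any local, translation invariant storage rule. The length of the block, the times at which a file reaches it from outside, and the data left in these files have the same joint law for all rules. For the length, the arrivals need not even be Poissonian in time. The extremities do depend on the rule. Near saturation we obtain for them a family of scaling limits indexed by $p\in[0,1]$, with a necessary and sufficient condition for convergence to each limit.
\end{abstract}

\begin{key} Parking problem. Data storage. Universality. Poisson point process. Branching process with immigration. Scaling limit. \end{key}
\begin{ams} 60D05, 60G55, 60J80, 60F17. \end{ams}

\section{Introduction}

In the continuous version of Knuth's parking problem studied by Bansaye \cite{B1,B2}, the hardware is the real line. Files are the atoms $(x_i,t_i,z_i)$ of a Poisson point process (PPP) with intensity $\dd x\,\dd t\,\nu(\dd z)$, where $m:=\int z\,\nu(\dd z)\in(0,\infty)$. At time $t_i$, file $i$ fills the first $z_i$ units of free space to the right of $x_i$. The line is full at time $1/m$.

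The subject of \cite{B2} is the block $\B(t)=[g(t),d(t)]$ containing $0$. It is shown there that $(g,d)$ is a pure jump Markov process with explicit rates. The jump times of $g$ cut $[0,1/m]$ by uniform stick breaking, the amounts of data pushed across the block at these times are iid, and $l=d-g$ is a branching process with immigration. The proofs use two facts: the covered set is where a L\'evy process exceeds its past infimum, and the order of the files is irrelevant. Both are lost if, say, each file tosses a coin to choose its direction.

Other rules have been studied mostly for finitely many files. The coin rule goes back to Konheim and Weiss \cite{KW}. Nadeau \cite{N} proved that all local, shift invariant rules on $\mathbb Z$ have the same number of parking functions, and that neither assumption can be removed. Varin \cite{V} treated cars performing random walks, and constructed a related particle system on $\mathbb Z$. The closest work is by Marckert and Varin \cite{MV}, who throw finitely many masses on a circle. They show that the law of the occupied and free intervals at a given step, and the law of the process of the multiset of occupied lengths, do not depend on the dispersion policy. Near saturation, the block lengths on the circle are related to additive coalescents \cite{CL,BM}, and the limits on the line at a fixed time are in \cite{B1}.

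Here we extend the dynamical results of \cite{B2} to local rules, which may be random and may depend on the past of the block. We first show that the content of $\B$ is a Markov process whose transitions are explicit and independent of the rule (Theorem \ref{content}). This holds for any input which is Poissonian in space, whatever its dependence in time. When $\nu$ is finite, the resulting statement on $l$ is the counterpart on the line of the theorem of \cite{MV}. The proof is by a change of measure, and it also covers infinitely many files per unit length.

For a general rule, the role of the jumps of $g$ is played by the \emph{invasions}, that is, by the files which land outside $\B$ and reach it while being stored. We prove that the invasions, with their sizes and remaining data, form the PPP found in \cite{B2}, whatever the rule (Theorem \ref{inv}). In particular the stick breaking law and the iid remaining data are universal (Corollary \ref{cor}). The extremities are Markovian for all rules without memory, and we compute their transition function when each file is split between the two sides in a prescribed way (Theorem \ref{extr}).

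Finally we let $t$ tend to $1/m$ (Theorem \ref{sat}). We determine the measures $\nu$ for which there is a scaling limit. For each of them we construct limit processes for $(g,d)$, indexed by $p\in[0,1]$. Convergence to the process of index $p$ holds if and only if the average share of data that the block sends to its right tends to $p$.

Our sequential rules are modelled on the dispersion models of \cite{MV}. Cutting an infinite system at points which no data can cross is a standard device; compare \cite{V}. Exponential changes of measure similar to ours are used for pruned trees in \cite{AP,AD}.

\section{Preliminaries}

We write $|A|$ for the Lebesgue measure of $A$. All maps are assumed measurable.

Let $\mu$ be a $\sigma$-finite measure on a standard Borel space of \emph{types}. A type $\zeta$ has a size $\sigma_t(\zeta)\ge0$, nondecreasing in $t\in[0,t_*)$, and we assume
\[
\rho(t):=\int\sigma_t\,\dd\mu<1\qquad(t<t_*).
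\]
A \emph{source} is a pair $(x,\zeta)$, where $x\in\R$ is its location. The \emph{input} $\omega$ is a PPP of sources with intensity $\dd x\otimes\mu$. For a set $\xi$ of sources, $\xi_I$ is the set of those located in $I$, and $h(\xi):=\sum_{(x,\zeta)\in\xi}h(\zeta)$.

The \emph{standard input} is that of \cite{B2}, with a uniform mark $u$ added to allow random decisions:
\[
\zeta=(s,z,u)\in[0,1/m)\times(0,\infty)\times[0,1],\qquad \mu=\dd s\,\nu(\dd z)\,\dd u,\qquad \sigma_t(\zeta)=z\ind_{\{s\le t\}}.
\]
Then $t_*=1/m$ and $\rho(t)=mt$, and sources are called files.

A \emph{covering} is a union of disjoint compact intervals of positive length, its \emph{blocks}, such that the uncovered (or \emph{free}) points between any two blocks have positive measure. The block of a free point $y$ is $\{y\}$ by convention. In all cases, the block of $y$ consists of the points separated from $y$ by free space of measure zero.

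A rule only has to store a finite amount of data. Let $\Xi$ be a class of countable sets $\xi$ of sources, with bounded locations and $\sigma_t(\xi)<\infty$ for all $t<t_*$. We assume that $\Xi$ is stable under translations and under taking subsets, and that a.s.\ it contains $\omega_I$ for all bounded $I$.

\begin{Def}
A \emph{local rule} assigns a covering $\C(\xi,t)$ to each $\xi\in\Xi$ and $t<t_*$, with the following properties.
\begin{itemize}
\item[(R1)] $\C(\xi,t)$ is nondecreasing in $t$, commutes with translations, and has measure $\sigma_t(\xi)$.
\item[(R2)] Let $y$ not be a location of $\xi$. Then $y$ is free in $\C(\xi,t)$ if and only if it is free in both $\C(\xi_{(-\infty,y)},t)$ and $\C(\xi_{(y,\infty)},t)$. In that case $\C(\xi,s)\cap I=\C(\xi_I,s)$ for all $s\le t$, both for $I=(-\infty,y)$ and for $I=(y,\infty)$.
\end{itemize}
\end{Def}

To speak of remaining data, we need to follow a file while it is being stored. For the standard input, let $\Xi$ consist of all the sets $\xi$ as above with distinct arrival times. If $\nu$ is finite, we keep only the finite ones. Write $\C(t-)$ for the covering produced by the files which arrive strictly before $t$.

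\begin{Def}
A local rule for the standard input is \emph{sequential} if each file $i=(x_i,t_i,z_i,u_i)$ comes with nonnegative nondecreasing functions $\alpha_i,\beta_i$ on $[0,z_i]$ such that $\alpha_i(r)+\beta_i(r)=r$. They depend, in a translation invariant way, only on $i$ and the earlier files. With
\[
J_i(r):=\Big\{y:\ -\alpha_i(r)\le\int_{x_i}^y\ind_{\{v\notin\C(t_i-)\}}\,\dd v\le\beta_i(r)\Big\},
\]
we require:
\begin{itemize}
\item[(S1)] $\C(\xi,t)=\bigcup_{t_i\le t}J_i(z_i)$ up to a null set.
\item[(S2)] If $y\notin\C(t_i-)$ is not a location, then deleting the files separated from $x_i$ by $y$ does not change $\alpha_i$ and $\beta_i$ until $J_i$ reaches $y$.
\end{itemize}
The rule is \emph{memoryless} if, for $s\le t$, $\C(\xi,t)$ is a function of $\C(\xi,s)$ and of the files arriving in $(s,t]$.
\end{Def}

Thus, when an amount $r$ of the file has been stored, $\alpha_i(r)$ has gone to the left, $\beta_i(r)$ has gone to the right, and $J_i(r)$ is the current block.

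\begin{ex}\label{examples}
(a) In a \emph{split rule}, $\alpha_i(r)$ is a function of $(r,z_i,u_i)$. The rule of \cite{B2} is $\alpha_i=0$. In the \emph{$p$-coin rule}, the whole file goes right if $u_i\le p$, and left otherwise.

(b) In the \emph{nearest rule}, a file fills the free points in order of their distance to $x_i$.

(c) Let $\nu$ be finite. On landing, and again after each merger, a file may choose how to continue as an arbitrary function of its type and of the whole history of its current block, seen from $x_i$.

When $\nu$ is infinite there is no first file, and existence of the dynamics is part of the definition of a rule. We check in Section \ref{infinite} that (a) and (b) define memoryless sequential rules for every $\nu$.
\end{ex}

Every local rule extends to the whole line.

\begin{Lem}\label{exist}
A.s., for all $t<t_*$, the restriction of $\C(\omega_{[-n,n]},t)$ to any bounded interval is eventually constant in $n$. The limit $\C(t)$ is a covering, each of its blocks $K$ satisfies $|K|=\sigma_t(\omega_K)$, and $\P(0\notin\C(t))=1-\rho(t)$.
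\end{Lem}

\begin{proof}
Let $\xi\in\Xi$, and let $a<b$ be free points which are not locations. By (R1) and (R2),
\begin{equation}\label{mass}
\C(\xi,t)\cap(a,b)=\C(\xi_{(a,b)},t),\qquad|\C(\xi,t)\cap(a,b)|=\sigma_t(\xi_{(a,b)}).
\end{equation}
Letting $(a,b)$ decrease to a block $K$ gives $|K|=\sigma_t(\xi_K)$.

Call $y$ \emph{safe} if it is not a location and $\sigma_t(\omega_K)<|K|$ for every compact interval $K\ni y$ of positive length. By the above, a safe point is free up to time $t$ for every $\omega_I$ with $I$ bounded. The ballot theorem \cite{T} states that a driftless subordinator $S$ with $\E S_1=\rho<1$ satisfies $S_x<x$ for all $x>0$ with probability $1-\rho$. So $0$ is safe with probability $(1-\rho(t))^2>0$. By ergodicity, there are safe integers arbitrarily far in both directions.

By (\ref{mass}), the covering between two safe points is the same for all large $n$, at all times up to $t$. Again by (\ref{mass}), $\C(t)$ has density $\rho(t)$, which is $\P(0\in\C(t))$ by the ergodic theorem.
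\end{proof}

The same argument defines the coverings for the half-lines of input and, for a sequential rule, the intervals $J_i$ on the whole line. Properties (R2), (S1) and (S2) pass to the limit. We denote by $\B(t)=[g(t),d(t)]$ the block of $0$ in $\C(t)$, and set
\[
l(t):=d(t)-g(t),\qquad F(y):=\int_0^y\ind_{\{v\notin\C(t)\}}\,\dd v .
\]

For the standard input, let $\phi(\theta):=\int(1-e^{-\theta z})\,\nu(\dd z)$ and $\bar\nu(r):=\nu((r,\infty))$. Let $\kappa_t$ be the inverse of $\theta\mapsto\theta-t\phi(\theta)$. Then
\begin{equation}\label{kappa}
\kappa_t'=\frac1{1-t\phi'(\kappa_t)},\qquad\partial_t\kappa_t=\kappa_t'\,\phi(\kappa_t).
\end{equation}
As in \cite{B2}, $\kappa_t$ is the Laplace exponent of a subordinator $\tau^{(t)}$ with drift $1$; this also follows from Proposition \ref{reg} below.

\section{Markov property of the content of $\B$}

In this section the input and the local rule are arbitrary. Let $\overline\cH_t$ be generated by $\omega_{\B(t)}$ and the sets $\C(s)\cap\B(t)$, $s\le t$. This is a filtration. For a finite function $h\ge0$ of the type, put
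\[
\Phi(h):=\int(1-e^{-h})\,\dd\mu,\qquad\rho_h(t):=\int\sigma_t\,e^{-h}\,\dd\mu .
\]

\begin{Thm}\label{content}
Let $s\le t<t_*$, and let $f\ge0$ be finite with $\Phi(f)<\infty$. Let $\theta\ge0$ be the unique solution of $\theta=\Phi(f+\theta\sigma_t)$, and put $h=f+\theta\sigma_t$. Then
\[
\E\big[e^{-f(\omega_{\B(t)})}\big]=\frac{1-\rho(t)}{1-\rho_h(t)},
\]
\[
\E\big[e^{-f(\omega_{\B(t)})}\,\big|\,\overline\cH_s\big]
=\frac{1-\rho(t)}{1-\rho_h(t)}\,\frac{1-\rho_h(s)}{1-\rho(s)}\,\exp\big(-(h-\theta\sigma_s)(\omega_{\B(s)})\big).
\]
So the collection of the types located in $\B(t)$ is a Markov process whose law does not depend on the rule. In particular, the law of $(l(t))_{t<t_*}$ does not depend on the rule.
\end{Thm}

\begin{ex}
A source may emit a whole sequence of files, with arbitrarily dependent sizes and dates. If all dates are a.s.\ distinct, the rules of Example \ref{examples}(a),(b) are local rules for such an input, by Section \ref{infinite}.

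For the standard input, take $f=\lambda\sigma_t$. Then $\lambda+\theta=\kappa_t(\lambda)$, and by (\ref{kappa}),
\begin{equation}\label{lawl}
\E\,e^{-\lambda l(t)}=(1-mt)\,\kappa_t'(\lambda).
\end{equation}
\end{ex}

The proof starts from a product formula. Fix $t$, and let $A_{a,b}$ be the event that $a$ and $b$ are free in $\C(\omega_{(a,b)},t)$. By (R2), the points $y_1<\dots<y_n$ are all free in $\C(t)$ exactly when the following events occur: each $A_{y_j,y_{j+1}}$; $y_1$ is free for $\omega_{(-\infty,y_1)}$; and $y_n$ is free for $\omega_{(y_n,\infty)}$. These events are independent. The probabilities of the last two do not depend on $y_1,y_n$, and the case $n=1$ shows that their product is $1-\rho(t)$. Hence, for nonnegative functions $H_j$,
\begin{equation}\label{prod}
\E\Big[\ind_{\{y_1,\dots,y_n\notin\C(t)\}}\prod_{j<n}H_j(\omega_{(y_j,y_{j+1})})\Big]
=(1-\rho(t))\prod_{j<n}\E\big[H_j(\omega_{(y_j,y_{j+1})});A_{y_j,y_{j+1}}\big].
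\end{equation}

\begin{Lem}\label{tilt}
Let $\Phi(h)<\infty$, and let $\P_h$ be the law of the input with intensity $\dd x\otimes e^{-h}\mu$. On $\overline\cH_t$, the density of $\P_h$ with respect to $\P$ is
\[
M_t:=\frac{1-\rho_h(t)}{1-\rho(t)}\,\exp\big(-h(\omega_{\B(t)})+\Phi(h)\,l(t)\big).
\]
\end{Lem}

\begin{proof}
The laws of $\omega_{(a,b)}$ under $\P_h$ and $\P$ are equivalent, with density
\[
Z_{a,b}=\exp\big(-h(\omega_{(a,b)})+\Phi(h)(b-a)\big).
\]
So the rule is also defined under $\P_h$, and (\ref{prod}) holds under $\P_h$ with $\rho_h$ in place of $\rho$.

Let $Q_\delta$ be the set of pairs of free points $a<0<b$ such that $|F(a)|\le\delta$ and $|F(b)|\le\delta$. Its area is exactly $\delta^2$. Let $H\ge0$ be $\overline\cH_t$-measurable. When $a$ and $b$ are free, $H\ind_{\{(a,b)\in Q_\delta\}}$ is a function of $\omega_{(a,b)}$, by (\ref{mass}). Apply (\ref{prod}) to this function under both laws, and integrate over $(a,b)$. This gives
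\[
\frac{\E_h[H]}{1-\rho_h(t)}=\frac1{1-\rho(t)}\,\E\Big[H\,\delta^{-2}\iint_{Q_\delta}Z_{a,b}\,\dd a\,\dd b\Big].
\]
As $\delta\to0$, the intervals $(a,b)$ in $Q_\delta$ shrink to $\B(t)$. So Fatou's lemma gives $\E_h[H]\ge\E[HM_t]$. Exchanging the two laws gives $\E[H']\ge\E_h[H'/M_t]$ in the same way. The choice $H'=HM_t$ yields the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{content}]
The map $\theta\mapsto\Phi(f+\theta\sigma_t)$ is Lipschitz with constant $\rho(t)<1$, so it has a unique fixed point. By Lemma \ref{tilt}, $M$ is an $(\overline\cH_t)$-martingale with mean $1$. Since $\Phi(h)=\theta$ and $l(s)=\sigma_s(\omega_{\B(s)})$, the exponent in $M_s$ is $-(h-\theta\sigma_s)(\omega_{\B(s)})$. For $s=t$ it equals $-f(\omega_{\B(t)})$. The two formulas are $\E M_t=1$ and $\E[M_t\mid\overline\cH_s]=M_s$.
\end{proof}

\section{Storage of one more file}

From now on the input is standard and the rule is sequential. The \emph{record} of a block of $\C(t)$ is the list of the files which have arrived in it by time $t$, together with their intervals $J_i(\cdot)$. Let $(\cH_t)$ be the filtration generated by the record of $\B(t)$. A record considered up to translation is denoted by $\bb$, and $|\bb|$ is the length of its block.

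Fix $t<1/m$. The \emph{label} of a block is the value of $F$ on it. The next result extends the description of the free space in \cite[Theorem 1]{B2}.

\begin{Pte}\label{reg}
The pairs (label, record) of the blocks other than $\B(t)$ form a PPP with intensity $\dd a\otimes\N_t(\dd\bb)$, for some measure $\N_t$. This PPP is independent of $\cH_t$.

Let $H\ge0$ be $\cH_t$-measurable. Denote by $H(\bb,y)$ its value when the record is $\bb$ and the origin is at position $y$ in the block, and by $H(\varnothing)$ its value when $0$ is free. Then
\begin{equation}\label{palm}
\E[H]=(1-mt)\Big(H(\varnothing)+\int\N_t(\dd\bb)\int_0^{|\bb|}H(\bb,y)\,\dd y\Big).
\end{equation}
Moreover $\lambda+\int(1-e^{-\lambda|\bb|})\,\N_t(\dd\bb)=\kappa_t(\lambda)$.
\end{Pte}

\begin{proof}
Use (\ref{prod}) with points $y_1<\dots<y_n$, two consecutive ones of which surround $0$. For the central piece, take any function of that piece. For each other piece, take a function of its free length and of the collection of the records of its blocks. By (R2) and (S2), this depends only on the files of the piece.

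Integrate over $y_1,\dots,y_n$. By translation invariance, the right side splits into one factor for each piece, given by the same formula for all noncentral pieces. On the left side, the change of variables $a_j=F(y_j)$ maps Lebesgue measure on the free set to Lebesgue measure on $\R$. So, for almost every $(a_1,\dots,a_n)$, the central piece and the collections of records with labels in the other intervals $(a_j,a_{j+1})$ are independent. Furthermore, the law of such a collection depends only on $a_{j+1}-a_j$. Monotone limits extend this to all $(a_j)$.

A point process with stationary independent increments and at most one atom per label is Poisson. Since the central piece determines $\cH_t$, the first assertion follows.

For (\ref{palm}), take $H$ bounded and average it over all positions of the origin in $[0,Y]$. As $Y\to\infty$, the average tends to $\E[H]$ by the ergodic theorem. It also tends to the right side of (\ref{palm}), by the law of large numbers for the PPP, because $F(Y)\sim(1-mt)Y$.

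Finally, $H=e^{-\lambda l(t)}$ and (\ref{lawl}) give $\kappa_t'(\lambda)=1+\int|\bb|e^{-\lambda|\bb|}\N_t(\dd\bb)$, which we integrate in $\lambda$.
\end{proof}

In particular $(-g(t),d(t))=(Ul(t),(1-U)l(t))$, where $U$ is uniform on $[0,1]$ and independent of $l(t)$.

Let $\tau^+_b$ be $b$ plus the total length of the blocks with labels in $(0,b]$, and define $\tau^-_a$ likewise with $[-a,0)$. These are two independent copies of $\tau^{(t)}$, independent of $\cH_t$.

Now add a file $(x,t,z,u)$ to the input; $\B(t)$ and $\cH_t$ still refer to the state before it is stored. Denote its functions by $\alpha,\beta,J$, and put $S_r:=|J(r)|$. If $x\in\B(t)$, then
\[
J(r)=\big[g(t)-\tau^-_{\alpha(r)},\ d(t)+\tau^+_{\beta(r)}\big].
\]

\begin{Lem}\label{one}
On the event $\{x\in\B(t)\}$, there is a filtration $(\mathcal G_r)_{r\le z}$, with $\mathcal G_0\supset\cH_t$ and $\alpha,\beta$ adapted, such that:

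(i) The records absorbed on the left and on the right form point processes with compensators $\dd\alpha(r)\,\N_t$ and $\dd\beta(r)\,\N_t$. Two blocks are never absorbed at the same stage $r$.

(ii) $(S_r-S_0)_{r\le z}$ is a $(\mathcal G_r)$-subordinator with Laplace exponent $\kappa_t$.
\end{Lem}

\begin{proof}
Let $(\mathcal F_{a,b})$ be the completed right-continuous filtration generated by $\cH_t$ and the records with labels in $[-a,b]$, together with these labels. For fixed $a,b>0$, the points where $F=-a$ and $F=b$ are a.s.\ unique and free. Applying (S2) at both of them gives $\{\alpha(r)<a,\ \beta(r)<b\}\in\mathcal F_{a,b}$. So $(\alpha(r),\beta(r))$ is a bounded stopping point in the sense of \cite{W}, nondecreasing in $r$. Let $\mathcal G_r$ be the associated $\sigma$-field.

If $(M_{a,b})$ is a right-continuous martingale, then $M_{\alpha(r),\beta(r)}=\E[M_{z+1,z+1}\mid\mathcal G_r]$. Indeed, this is immediate for a stopping point with finitely many values, and follows in general by dyadic approximation from above. Hence $M_{\alpha(r),\beta(r)}$ is a $(\mathcal G_r)$-martingale.

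Apply this to the compensated numbers of records in a set of finite $\N_t$-measure, with labels in $[-a,0)$ and in $(0,b]$ respectively. This gives the compensators. The product of these two martingales is also a martingale, so after the time change they have no common jump. For (ii), take
\[
M_{a,b}=\exp\big(-\lambda(\tau_a^-+\tau_b^+)+(a+b)\kappa_t(\lambda)\big)
\]
and use $\alpha(r)+\beta(r)=r$.
\end{proof}

\section{The process of invasions and of remaining data}

File $i$ \emph{invades} $\B$ if $x_i\notin\B(t_i-)$ and $0\in J_i(z_i)$. Let $r_0:=\inf\{r:0\in J_i(r)\}$ be the stage of contact, and put
\[
G:=|J_i(r_0-)|,\qquad R:=z_i-r_0,\qquad D:=|J_i(z_i)|-|J_i(r_0)|.
\]
So $G$ is the length of the invading block at contact, $R$ is the amount of remaining data, and $D$ is the further growth that these data cause. For the rule of \cite{B2}, invasions are the jumps of $g$, and $G,R,D$ are the variables with the same names there.

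\begin{Thm}\label{inv}
The following holds for every sequential rule.

(i) The invasions occur at times $T_1<T_2<\cdots$ tending to $1/m$. The points $(T_i,G_i,R_i,D_i)$ form a PPP with intensity $\dd t\,\Gamma_t$, where, with $\tau^{(t)}$ independent of $l(t)$,
\[
\Gamma_t(\dd y\,\dd r\,\dd x)=\frac{\dd r}{1-mt}\int_{(r,\infty)}\nu(\dd z)\,\P\big(l(t)+\tau^{(t)}_{z-r}\in\dd y\big)\,\P\big(\tau^{(t)}_r\in\dd x\big).
\]

(ii) The processes $g$, $d$ and $l$ are the sums of their jumps. Let $s\le t<1/m$, $\lambda\ge0$ and $f\ge0$. Put $\theta=\kappa_t(\lambda)$ and $\lambda_v=\theta-v\phi(\theta)$. Then
\begin{multline}\label{joint}
\E\Big[\exp\Big(-\lambda l(t)-\sum_{s<T_i\le t}f(T_i,G_i,R_i,D_i)\Big)\,\Big|\,\cH_s\Big]\\
=\exp\Big(-\lambda_sl(s)-\int_s^t\dd v\int\big(1-e^{-f(v,y,r,x)-\lambda_v(y+x)}\big)\,\Gamma_v(\dd y\,\dd r\,\dd x)\Big).
\end{multline}
Hence the joint law of the process $l$ and of the invasions does not depend on the rule.
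\end{Thm}

Put $\Lambda_t(\dd x):=\int\nu(\dd z)\,\P(\tau_z^{(t)}\in\dd x)$. The following extends the law of the jump times in \cite[Theorem 2]{B2}, and \cite[Corollaries 2 and 5]{B2}, to all sequential rules.

\begin{Cor}\label{cor}
With $T_0=0$, and given $T_1,\dots,T_{i-1}$, the time $T_i$ is uniform on $[T_{i-1},1/m]$. The $R_i$ are iid with density $\bar\nu/m$ and independent of $(T_i)$. The length is a Markov process with jump rate $(l+x)\Lambda_t(\dd x)$. With $\theta=\kappa_t(\lambda)$,
\[
\E\big[e^{-\lambda l(t)}\mid\cH_s\big]=\frac{(1-mt)(1-s\phi'(\theta))}{(1-ms)(1-t\phi'(\theta))}\;e^{-(\theta-s\phi(\theta))\,l(s)} .
\]
\end{Cor}

We first compute the rates at a fixed time $t$. If $Y$ depends on the added file, write
\[
\langle Y\rangle_x:=\int\nu(\dd z)\int_0^1\dd u\;Y
\]
for the file located at $x$. Let $\Delta l$ be the increase of $l$ that the file causes.

\begin{Lem}\label{rates}
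Let $H\ge0$ be $\cH_t$-measurable and let $\chi\ge0$. Then
\begin{align}
\E\Big[H\int_{\B(t)}\langle\chi(\Delta l)\rangle_x\,\dd x\Big]&=\E[H\,l(t)]\,\Lambda_t(\chi),\label{own}\\
\E\Big[H\int_{-\infty}^0\langle\ind_{\mathrm{invasion}}\,\chi(G,R,D)\rangle_x\,\dd x\Big]&=\E[H]\,\Gamma_t^-(\chi),\label{left}
\end{align}
where
\[
\Gamma_t^-(\chi):=\frac1{1-mt}\,\E\Big\langle\int_0^z\bar\chi(S_r,z-r)\,\dd\beta(r)\Big\rangle_0,\qquad\bar\chi(y,r):=\E\,\chi(y,r,\tau_r^{(t)}).
\]
For $x>0$, the same holds with the measure $\Gamma_t^+$ obtained by replacing $\beta$ with $\alpha$. Moreover $\Gamma_t^-+\Gamma_t^+=\Gamma_t$, and $\Delta l=G+D$ at an invasion.
\end{Lem}

\begin{proof}
Formula (\ref{own}) follows from Lemma \ref{one}(ii).

For (\ref{left}), translate so that the file lands at $0$. The former origin becomes a point $y>0$, and we integrate over $y\in J(z)\setminus J(0)$. The free points in this set contribute
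\[
H(\varnothing)\int_0^z\chi(S_r,z-r,S_z-S_r)\,\dd\beta(r).
\]
A block $\bb$ absorbed on the right at stage $r$ contributes
\[
\chi(S_{r-},z-r,S_z-S_r)\int_0^{|\bb|}H(\bb,y)\,\dd y .
\]
No other block is absorbed at that stage, so $\Delta l=G+D$. By Lemma \ref{one}(ii) and the strong Markov property, $\chi$ may be replaced by $\bar\chi$ under the expectation. By Lemma \ref{one}(i), the total expectation is then
\[
\Big(H(\varnothing)+\int\N_t(\dd\bb)\int_0^{|\bb|}H(\bb,y)\,\dd y\Big)\ \E\int_0^z\bar\chi(S_r,z-r)\,\dd\beta(r).
\]
The first factor is $\E[H]/(1-mt)$ by (\ref{palm}). This proves (\ref{left}), and the case $x>0$ is symmetric.

Finally, $\dd\alpha+\dd\beta=\dd r$, and $S_r$ has the law of $l(t)+\tau_r^{(t)}$. So $\Gamma_t^-+\Gamma_t^+=\Gamma_t$.
\end{proof}

By (\ref{lawl}), with $\kappa=\kappa_t(\lambda)$,
\begin{equation}\label{laplace}
\int(1-e^{-\lambda x})\,\Lambda_t(\dd x)=\phi(\kappa),\qquad
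\int e^{-\lambda(y+x)}\,\dd\Gamma_t=\kappa_t'(\lambda)\,\phi'(\kappa).
\end{equation}
In particular, $\Gamma_t$ has total mass $m/(1-mt)$.

\begin{proof}[Proof of Theorem \ref{inv}]
The storage of a file depends only on the earlier files. By Mecke's formula, the expectation of a sum over the files is therefore the integral, over $t$, of the corresponding quantity for an added file. So Lemma \ref{rates} gives the $(\cH_t)$-compensators of the jumps caused by the files.

We first check that $l$ has no other increase. By monotonicity, for $\lambda>0$,
\begin{equation}\label{defect}
1-e^{-\lambda l(t)}\ \ge\ \sum_{t_i\le t}\big(e^{-\lambda l(t_i-)}-e^{-\lambda l(t_i)}\big),
\end{equation}
and the difference of the two sides is nondecreasing in $t$. Write $\kappa=\kappa_v(\lambda)$, and denote its derivatives in $\lambda$ by $\kappa',\kappa''$. By Lemma \ref{rates}, (\ref{lawl}) and (\ref{laplace}), the right side has expectation
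\[
\int_0^t\Big(-(1-mv)\kappa''\phi(\kappa)+m\kappa'-(1-mv)\kappa'^2\phi'(\kappa)\Big)\dd v .
\]
By (\ref{kappa}), the integrand is $-\partial_v[(1-mv)\kappa']$. So the two sides of (\ref{defect}) have the same mean, and a.s.\ they are equal for all $t$. Thus $l$ is the sum of the jumps caused by the files. The same holds for $-g$ and $d$, which are nondecreasing with sum $l$.

Now let $\lambda>0$ and, for $s\le v\le t$, put
\[
Z_v:=\exp\Big(-\lambda_vl(v)-\sum_{s<T_i\le v}f(T_i,G_i,R_i,D_i)\Big).
\]
As $\lambda_v\ge\lambda$, both $Z_v$ and $l(v)Z_v$ are bounded. The variation of $\lambda_v$ gives $Z$ the drift $\phi(\theta)l(v)Z_v$. The files landing on the block contribute $-\phi(\kappa_v(\lambda_v))l(v)Z_v$ to the compensator. These two terms cancel, because $\kappa_v(\lambda_v)=\theta$.

The invasions contribute $-c(v)Z_v$, where $c(v)$ is the deterministic inner integral in (\ref{joint}). Hence $Z_v\exp(\int_s^vc)$ is a martingale, which proves (\ref{joint}). Letting $\lambda\to0$ gives the Laplace functional of the PPP in (i). The assertion on the times follows since the total rate $m/(1-mt)$ is locally integrable on $[0,1/m)$ and has infinite integral.
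\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The points $(T_i,R_i)$ form a PPP with intensity $(1-mt)^{-1}\dd t\,\bar\nu(r)\,\dd r$. So there is no invasion in $(s,t]$ with probability $(1-mt)/(1-ms)$, and the first two assertions follow. By (\ref{laplace}), the image of $\Gamma_t$ under $y+x$ is $x\Lambda_t(\dd x)$, which gives the jump rate. For $f=0$ we have
\[
c(v)=\frac{m}{1-mv}-\frac{\phi'(\theta)}{1-v\phi'(\theta)},
\]
which gives the last formula.
\end{proof}

\section{Evolution of the extremities}

The law of $(g,d)$ as a process does depend on the rule. For a split rule, let $\hat\nu(\dd a\,\dd b)$ be the image of $\nu(\dd z)\,\dd u$ under $(\alpha(z),\beta(z))$, and put
\[
\hat\phi(\theta_1,\theta_2):=\int(1-e^{-a\theta_1-b\theta_2})\,\hat\nu(\dd a\,\dd b).
\]
With $\theta_j=\kappa_v(\lambda_j)$, define
\[
I_v(\lambda_1,\lambda_2):=\frac m{1-mv}-\kappa_v'(\lambda_1)\frac{\phi(\theta_1)-\hat\phi(\theta_1,\theta_2)}{\theta_1-\theta_2}-\kappa_v'(\lambda_2)\frac{\hat\phi(\theta_1,\theta_2)-\phi(\theta_2)}{\theta_1-\theta_2},
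\]
extended by continuity to $\lambda_1=\lambda_2$.

\begin{Thm}\label{extr}
(i) For every memoryless sequential rule, $(g(t),d(t))_{t<1/m}$ is a pure jump Markov process in the filtration $(\cH_t)$.

(ii) Consider a split rule, and let $s\le t<1/m$ and $\lambda_1,\lambda_2>0$. Let $w$ solve
\[
-\dot w_v=\hat\phi\big(\kappa_v(\lambda_1+w_v),\kappa_v(\lambda_2+w_v)\big),\qquad w_t=0 .
\]
Then
\[
\E\big[e^{\lambda_1g(t)-\lambda_2d(t)}\mid\cH_s\big]=\exp\Big(\lambda_1g(s)-\lambda_2d(s)-w_sl(s)-\int_s^tI_v(\lambda_1+w_v,\lambda_2+w_v)\,\dd v\Big).
\]
\end{Thm}

\begin{ex}
For the rule of \cite{B2}, $\hat\phi(\theta_1,\theta_2)=\phi(\theta_2)$, and (ii) is the transition function of the process of \cite[Theorem 4]{B2}. Letting $\lambda_2\to0$ gives $w=0$, and we recover the independence of the increments of $g$. For the $p$-coin rule, $\hat\phi(\theta_1,\theta_2)=(1-p)\phi(\theta_1)+p\phi(\theta_2)$.
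\end{ex}

\begin{proof}
(i) Cut the line at the points of labels $\pm n$ in $\C(s)$, which are a.s.\ free, and let $n\to\infty$. By (\ref{mass}) and the proof of Lemma \ref{exist}, this shows that on the whole line $\C(t)$ is a function of $\C(s)$ and of the later files. These files are independent of the past. By Proposition \ref{reg}, the conditional law of $\C(s)$ given $\cH_s$ depends only on $(g(s),d(s))$. This is the Markov property. The paths are pure jump by Theorem \ref{inv}.

(ii) Given $(z,u)$, the functions $\alpha,\beta$ are deterministic; write $(a,b)=(\alpha(z),\beta(z))$. We compute the compensator of $\sum(1-e^{\lambda_1\Delta g-\lambda_2\Delta d})$ at time $v$.

A file landing on the block extends it by $(\tau_a^-,\tau_b^+)$. Such files contribute $l(v)\hat\phi(\theta_1,\theta_2)$.

Consider an invasion from the left in which contact occurs when $\beta=c\in[0,b]$. In the proof of Lemma \ref{rates}, $-\Delta g$ is then the sum of $S_0$ and of an independent copy of $\tau^{(v)}_{a+c}$, while $\Delta d$ is an independent copy of $\tau^{(v)}_{b-c}$. So the rate of these invasions, weighted by $e^{\lambda_1\Delta g-\lambda_2\Delta d}$, is
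\[
\frac{\E\,e^{-\lambda_1l(v)}}{1-mv}\int\hat\nu(\dd a\,\dd b)\int_0^be^{-(a+c)\theta_1-(b-c)\theta_2}\,\dd c=\kappa_v'(\lambda_1)\frac{\phi(\theta_1)-\hat\phi(\theta_1,\theta_2)}{\theta_1-\theta_2}.
\]
Invasions from the right are symmetric, and the total rate is $m/(1-mv)$. So the compensator has density $l(v)\hat\phi(\theta_1,\theta_2)+I_v(\lambda_1,\lambda_2)$.

The equation for $w$ has a Lipschitz right side, and hence a unique solution. In the drift of $\exp((\lambda_1+w_v)g(v)-(\lambda_2+w_v)d(v))$, the terms containing $l(v)$ cancel. We conclude as for (\ref{joint}).
\end{proof}

\section{Evolution at saturation}

We return to an arbitrary sequential rule, possibly with memory. Define
\[
p(t):=\frac1{m\,l(t)}\int_{\B(t)}\E\big[\langle\beta(z)\rangle_x\mid\cH_t\big]\,\dd x\ \in[0,1].
\]
When $l(t)=0$, the average over $\B(t)$ is replaced by the value at $x=0$. So $p(t)$ is the mean share of the data falling on the block which is sent to its right. We say that the rule has \emph{bias} $p$ if
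\[
\frac m{1-mt}\int_t^{1/m}p(v)\,\dd v\longrightarrow p\quad\text{in probability as }t\uparrow1/m .
\]
For a split rule, $p(t)=m^{-1}\int b\,\hat\nu(\dd a\,\dd b)$ is constant. For the nearest rule, $p(t)=1/2$, by Proposition \ref{reg} and reflection in the centre of the block.

We now describe the limits. Let $\gamma\in(1,2]$ and $p\in[0,1]$. For $s<0$, let $k_s$ be the inverse of $y\mapsto y^\gamma+|s|y$. It is the Laplace exponent of a driftless subordinator, whose L\'evy measure we denote by $\pi_s$.

Let $X^{\gamma,p}=(X^-_s,X^+_s)_{s<0}$ be the following Markov process, and put $L=X^-+X^+$. At a fixed time it has the law of $(UL_s,(1-U)L_s)$, where $U$ is an independent uniform variable and $\E e^{-\lambda L_s}=|s|k_s'(\lambda)$. For $s_0<s_1<0$ and $\lambda_1,\lambda_2>0$,
\begin{equation}\label{limit}
\E\big[e^{-\lambda_1X^-_{s_1}-\lambda_2X^+_{s_1}}\mid X_{s_0}\big]=\exp\Big(-\lambda_1(s_0)X^-_{s_0}-\lambda_2(s_0)X^+_{s_0}-\int_{s_0}^{s_1}j_s\,\dd s\Big).
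\end{equation}
Here $\lambda_i(s)=\lambda_i+w_s$ with $w_{s_1}=0$, and
\[
-\dot w_s=(1-p)k_s(\lambda_1(s))+p\,k_s(\lambda_2(s)),\qquad j_s=\frac1{|s|}-p\,k_s'(\lambda_1(s))-(1-p)k_s'(\lambda_2(s)).
\]
The existence of this process is part of the proof below. In terms of jumps, (\ref{limit}) says that $X^-$ and $X^+$ increase by $x$ at the respective rates
\[
\big((1-p)L_s+px\big)\,\pi_s(\dd x)\qquad\text{and}\qquad\big(pL_s+(1-p)x\big)\,\pi_s(\dd x),
\]
and never at the same time.

Finally, put $\psi(\theta):=\theta-\phi(\theta)/m$. The function $\psi(\theta)/\theta$ is concave and increases from $0$ to $1$.

\begin{Thm}\label{sat}
(i) There are constants $c_\ep>0$ such that $c_\ep\,l((1-\ep)/m)$ converges in law, as $\ep\to0$, to a finite variable which is not a.s.\ zero, if and only if $\psi$ is regularly varying at $0$ with an index $\gamma\in(1,2]$.

(ii) In that case, define $\theta_\ep>0$ and $c_\ep$ by $\psi(\theta_\ep)=\ep\theta_\ep=c_\ep$, and put
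\[
X^\ep_s:=c_\ep\Big(-g\Big(\frac{1+\ep s}m\Big),\ d\Big(\frac{1+\ep s}m\Big)\Big),\qquad-1/\ep\le s<0 .
\]
Then $X^\ep$ converges in law to $X^{\gamma,p}$, for the Skorokhod topology on compact subintervals of $(-\infty,0)$, if and only if the rule has bias $p$.
\end{Thm}

\begin{ex}
If $\int z^2\nu(\dd z)<\infty$, then $\gamma=2$ and
\[
c_\ep\sim\frac{2m\ep^2}{\int z^2\nu(\dd z)},\qquad\pi_s(\dd x)=\frac{e^{-s^2x/4}}{\sqrt{4\pi x^3}}\,\dd x .
\]
The rule of \cite{B2} has $p=1$. Then $X^-$ has independent increments; it is Groeneboom's process \cite{G} of the location of the maximum of a Brownian motion with varying drift. The nearest rule has $p=1/2$, and each jump of $L$ is then placed on the left or on the right by a fair coin.
\end{ex}

The necessity in (i) is proved in Section \ref{necess}. Assume here that $\psi$ is regularly varying with index $\gamma\in(1,2]$. Write $t=(1+\ep s)/m$, $L^\ep_s=c_\ep l(t)$ and $p^\ep_s=p(t)$.

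The function $\kappa_t$ is the inverse of $\psi+\ep|s|\phi/m$, and $\theta_\ep\to0$. Hence, locally uniformly in $s<0$ and $\lambda\ge0$,
\begin{equation}\label{conv}
\kappa_t(c_\ep\lambda)/\theta_\ep\longrightarrow k_s(\lambda).
\end{equation}
By concavity, the derivatives in $\lambda>0$ converge as well. So (\ref{lawl}) gives $\E e^{-\lambda L_s^\ep}\to|s|k_s'(\lambda)$. This proves the sufficiency in (i), and the convergence of $X^\ep_s$ for fixed $s$. Note that $0<L_s<\infty$ a.s., since $|s|k'_s(0)=1$ and $k_s'(\infty)=0$.

\begin{Lem}\label{comp}
For $\lambda_1,\lambda_2\ge0$, the compensator of $\sum(1-e^{-\lambda_1\Delta X^{\ep,-}-\lambda_2\Delta X^{\ep,+}})$ has density
\begin{multline*}
L_s^\ep\big[(1-p_s^\ep)k_s(\lambda_1)+p_s^\ep k_s(\lambda_2)\big]\\
+\frac1{|s|}\,\E\big[p_s^\ep(1-e^{-\lambda_1L_s^\ep})+(1-p_s^\ep)(1-e^{-\lambda_2L_s^\ep})\big]+o(1)(1+L_s^\ep).
\end{multline*}
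The term $o(1)$ is bounded by a deterministic quantity which tends to $0$, uniformly for $(s,\lambda_1,\lambda_2)$ in compact sets.
\end{Lem}

\begin{proof}
Put $\theta_i=\kappa_t(c_\ep\lambda_i)$ and $\theta=\theta_1\vee\theta_2=O(\theta_\ep)$. By dominated convergence,
\[
\eta:=\int z(1-e^{-\theta z})\,\nu(\dd z)\longrightarrow0 .
\]

For a file landing on the block, let $W_r=\exp(-c_\ep\lambda_1\tau^-_{\alpha(r)}-c_\ep\lambda_2\tau^+_{\beta(r)})$. Lemma \ref{one} gives
\[
\E[1-W_z\mid\cH_t]=\E\Big[\int_0^zW_r\,\big(\theta_1\,\dd\alpha(r)+\theta_2\,\dd\beta(r)\big)\,\Big|\,\cH_t\Big],\qquad\E[1-W_r\mid\cH_t]\le1-e^{-\theta r}.
\]
After integration against $\nu(\dd z)\,\dd u$, replacing $W_r$ by $1$ in the integral costs at most $\theta\eta$. So these files contribute
\[
m\,l(t)\big[(1-p(t))\theta_1+p(t)\theta_2+O(\theta\eta)\big]\,\dd t .
\]
Since $m\,l(t)\,\dd t=L_s^\ep\,\dd s/\theta_\ep$, the first term of the statement follows from (\ref{conv}).

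At an invasion from the left, $(-\Delta g,\Delta d)$ differs from $(G,0)$ by a vector with nonnegative coordinates of sum $D$. We may therefore use (\ref{left}), and replace the jump by $(S_0,0)$. For invasions from the right we replace it by $(0,S_0)$. For contact at stage $r$, the neglected length is $S_r-S_0$ plus an independent copy of $\tau^{(t)}_{z-r}$. Adding the two sides and using Lemma \ref{one}(ii), the total error is at most $\eta\,\dd t/(1-mt)=\eta\,\dd s/(m|s|)$.

The main term for invasions from the left is
\[
\frac{\dd s}{m|s|}\,\E\big[\langle\beta(z)\rangle_0\,(1-e^{-\lambda_1L_s^\ep})\big].
\]
By (\ref{palm}), the origin is uniform in its block. So $\langle\beta(z)\rangle_0$ may be replaced by $m\,p(t)$ in this expectation. The other side is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sat}(ii)]
Fix $s_0<s_1<0$. By Lemma \ref{comp}, the compensator of $\sum(1-e^{-\Delta L^\ep})$ has density at most $C(1+L_s^\ep)$ on $[s_0,s_1]$, and $L^\ep_{s_1}$ is tight. The process $X^\ep$ is the sum of its jumps, and its increments are bounded by those of $L^\ep$. So Aldous' criterion \cite[VI.4.5]{JS} applies: for every rule, $(X^\ep)$ is tight and its limit points have no fixed discontinuity.

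Since $0\le p^\ep\le1$, the rule has bias $p$ if and only if, for all $s_0<s_1<0$,
\begin{equation}\label{bias}
\sup_{s\in[s_0,s_1]}\Big|\int_{s_0}^s(p_v^\ep-p)\,\dd v\Big|\longrightarrow0\quad\text{in probability.}
\end{equation}

\emph{Sufficiency.} Assume (\ref{bias}). Let $Y^\ep$ be any process whose supremum and total variation on $[s_0,s_1]$ are tight. Integration by parts shows that $\int_{s_0}^s(p^\ep_v-p)Y^\ep_v\,\dd v\to0$ in probability, uniformly in $s$. This applies to every $C^1$ function of $(s,X_s^\ep)$, because $X^\ep$ is monotone and tight.

With the notation of (\ref{limit}), put
\[
Z_s=\exp\Big(-\lambda_1(s)X_s^{\ep,-}-\lambda_2(s)X_s^{\ep,+}+\int_{s_0}^sj_v\,\dd v\Big).
\]
Both $Z$ and $L^\ep Z$ are bounded by a constant. By Lemma \ref{comp} and the convergence of $\E e^{-\lambda L^\ep_s}$, the drift of $Z$ is
\[
(p-p_s^\ep)\,L_s^\ep Z_s\big[k_s(\lambda_2(s))-k_s(\lambda_1(s))\big]+Z_s\,e^\ep(s)+o(1),
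\]
where
\[
e^\ep(s)=\frac1{|s|}\,\E\big[(p-p_s^\ep)\big(e^{-\lambda_2(s)L_s^\ep}-e^{-\lambda_1(s)L_s^\ep}\big)\big].
\]
The integral of the first term tends to $0$ in probability, by the preceding remark. By the same remark and bounded convergence, $\int_{s_0}^se^\ep\to0$ uniformly in $s$. A further integration by parts shows that the integral of the second term also tends to $0$ in probability.

All these terms are bounded. Hence the conditional expectation of $Z_{s_1}-Z_{s_0}$, given the history at time $s_0$, tends to $0$ in $L^1$. We already know the limit at a fixed time. By induction on the number of times, the finite dimensional laws converge to those prescribed by (\ref{limit}). With tightness, this proves the convergence. Applied to the $p$-coin rule, it also proves that $X^{\gamma,p}$ exists.

\emph{Necessity.} We read the bias from the small jumps. For a nondecreasing path $x=(x^-,x^+)$, put
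\[
\Sigma_\lambda(x):=\lambda(x^+_{s_1}-x^+_{s_0})-\sum_{s_0<s\le s_1}\big(\lambda\Delta x_s^+-1+e^{-\lambda\Delta x_s^+}\big).
\]
The summand is $O((\Delta x_s^+)^2)$. So, on nondecreasing paths, $\Sigma_\lambda$ is Skorokhod continuous at every path which is continuous at $s_0$ and $s_1$. For a pure jump path, it equals $\sum(1-e^{-\lambda\Delta x^+})$.

By Lemma \ref{comp}, the compensator of $\Sigma_\lambda(X^\ep)$ differs from $\int_{s_0}^{s_1}k_s(\lambda)p_s^\ep L_s^\ep\,\dd s$ by at most $\log(s_0/s_1)+o(1)(1+L^\ep_{s_1})$. The summands are at most $1$, so the predictable bracket of the martingale part is at most the compensator. Also $k_s(\lambda)\sim\lambda^{1/\gamma}$ as $\lambda\to\infty$, uniformly on $[s_0,s_1]$. Lenglart's inequality \cite[I.3.30]{JS} therefore gives, for every rule and every $\delta>0$,
\begin{equation}\label{small}
\lim_{\lambda\to\infty}\limsup_{\ep\to0}\ \P\Big(\Big|\lambda^{-1/\gamma}\Sigma_\lambda(X^\ep)-\int_{s_0}^{s_1}p_s^\ep L_s^\ep\,\dd s\Big|>\delta\Big)=0 .
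\end{equation}
For the $p$-coin rule, this shows that $\lambda^{-1/\gamma}\Sigma_\lambda(X^{\gamma,p})\to p\int_{s_0}^{s_1}L_s\,\dd s$ in probability as $\lambda\to\infty$.

Now suppose that $X^\ep$ converges to $X^{\gamma,p}$ for the given rule. By the continuous mapping theorem and (\ref{small}),
\[
\int_{s_0}^{s_1}(p_s^\ep-p)L_s^\ep\,\dd s\longrightarrow0\quad\text{in probability.}
\]
This holds for every $s_1$. It holds locally uniformly in $s_1$, because the supremum of the integrand is tight. Finally, $1/L^\ep$ is monotone and $L_{s_0}>0$ a.s. Integrating by parts against $1/L^\ep$ gives (\ref{bias}).
\end{proof}

\begin{Rque}
For a rule which has no bias, the family $(X^\ep)$ is still tight, and the law of $L$ in any limit point is the same as above. We do not classify these limit points.
\end{Rque}

\section{Complements}

\subsection{Split rules and the nearest rule when $\nu$ is infinite}\label{infinite}

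Here inclusions are understood up to null sets. For a set $C$ of finite measure, let $\mathsf T_iC$ be the result of storing file $i$ on top of $C$. For a split rule or the nearest rule,
\[
|\mathsf T_iC|=|C|+z_i,\qquad C\subset C'\ \Longrightarrow\ \mathsf T_iC\subset\mathsf T_iC',
\]
since in $C'$ the file has to go at least as far in each direction. So, for finite $\xi$, the covering increases with $\xi$.

For general $\xi\in\Xi$, take finite sets $\xi^n\uparrow\xi$. Let $\C(\xi,t)$ be the covering which is a.e.\ equal to $\bigcup_n\C(\xi^n,t)$. By monotonicity it does not depend on the choice of $(\xi^n)$, and (R1) holds. A point which is free for a configuration is free for all its finite subsets. Hence (R2), which is clear for finite configurations, passes to the limit.

For large $n$ we have $\C(\xi^n,t_i)=\mathsf T_i\C(\xi^n,t_i-)\subset\mathsf T_i\C(\xi,t_i-)$, and the difference of the measures tends to $0$. So $\C(\xi,t_i)=\mathsf T_i\C(\xi,t_i-)$. Since $J_i(z_i)$ contains the corresponding interval for $\xi^n$, (S1) follows. Property (S2) follows from (R2) and the definition of the rules.

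Finally, store on top of $\C(\xi,s)$ the files of $\xi^n$ which arrive in $(s,t]$. The result lies between $\C(\xi^n,t)$ and $\C(\xi,t)$. Letting $n\to\infty$ shows that the rule is memoryless.

\subsection{Necessity of regular variation in Theorem \ref{sat}}\label{necess}

Let $t=(1-\ep)/m$, and suppose that $c_\ep l(t)$ converges in law to a finite variable $L$ which is not a.s.\ zero. We have $\kappa_t\le\psi^{-1}$. By (\ref{lawl}) and concavity, $\E e^{-l(t)}\le\ep\,\psi^{-1}(1)$. So $l(t)\to\infty$ in probability, and $c_\ep\to0$.

Put $\theta_\ep=c_\ep/\ep$. Integrating (\ref{lawl}) gives
\[
\kappa_t(c_\ep\lambda)/\theta_\ep\longrightarrow k(\lambda):=\int_0^\lambda\E e^{-vL}\,\dd v .
\]
Since $\kappa_t(c_\ep)\le\psi^{-1}(c_\ep)\to0$, it follows that $\theta_\ep\to0$. Passing to inverse functions, and writing $\chi(\theta)=\psi(\theta)/\theta$, we get
\[
\ep^{-1}\chi(\theta_\ep y)\longrightarrow\frac{k^{-1}(y)}y-1\qquad(y>0),
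\]
where $k^{-1}(y)=\infty$ for $y\ge k(\infty)$. The limit is finite and positive on $(0,k(\infty))$, because $L$ is not a.s.\ zero. It tends to $0$ as $y\to0$, because $L$ is finite.

We use Lemma 3 in \cite[VIII.8]{F}: if $V$ is monotone, $a_n\to\infty$, and $nV(a_nx)$ has for all $x>0$ a limit in $[0,\infty]$ which is finite and positive on some interval, then $V$ is regularly varying and the limit is a multiple of a power. Take $V(x)=\chi(1/x)$ and $a_n=1/\theta_{1/n}$. Then $\chi$ is regularly varying at $0$ with some index $\gamma-1$, and the limit above is $Cy^{\gamma-1}$. We have $\gamma>1$ because this limit vanishes at $0$, and $\gamma\le2$ because $\chi$ is concave. This completes the proof of Theorem \ref{sat}. \qed

\end{document}
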